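\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\usepackage{hyperref}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\renewcommand{\labelenumi}{\textup{\textbf{(\roman{enumi})}}}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FDT}{\mathrm{FDT}}
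\newcommand{\dr}{\partial}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\Ht}{\widetilde{H}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\scshape Higman embeddings, polygraphic resolutions\\
and convergent presentations\\ of associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract --}
We prove Higman's embedding theorem in all dimensions for associative algebras.
Over any field, every finitely presented algebra embeds in an algebra that has a
polygraphic resolution of finite type. Over a finitely generated field, one such
algebra contains all the recursively presented algebras, and every algebra of
countable dimension embeds in a finitely generated algebra of type
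bi-$\FP_\infty$. We then show that convergent presentations have no such
universality. Over any field that is not algebraic over a finite field, we give
an algebra with four generators, four relations, no higher syzygy and explicit
normal forms, which embeds in no algebra with a finite convergent presentation.
Over these fields, the embedding problem for convergent linear rewriting thus has
a negative answer, for a reason that Squier's finiteness conditions cannot detect.

\smallskip\noindent
\textbf{M.S.C. 2020 --} 16S15, 16E05, 16S37, 18N30, 68Q42.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{An overview on finiteness conditions and embeddings}

\subsubsection*{Squier's theory}
A finite convergent presentation of a monoid solves its word problem. Squier
proved that some finitely presented monoids with decidable word problem have no
such presentation, because convergence also forces homological and homotopical
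finiteness conditions~\cite{Squier87,SOK94}; see also~\cite{Anick86}. Guiraud,
Hoffbeck and Malbos developed this theory for associative algebras in~\cite{GHM}.
Their convergent presentations include noncommutative Gr\"obner bases, but do not
depend on a monomial order. Their \emph{polygraphic resolutions} consist of
generators, relations, relations among relations, and so on. An algebra is of type
$\FDT_n$ if it has such a resolution with finitely many cells in dimensions less
than~$n$, and of type $\FDT_\infty$ if it has one with finitely many cells in each
dimension. Thus $\FDT_2$ means finitely presented. They obtain the implications
\[
\text{finite convergent presentation}
\quad\Longrightarrow\quad \FDT_\infty
\quad\Longrightarrow\quad \text{bi-}\FP_\infty ,
\]
where the last condition asks for a resolution by finitely generated free
bimodules.

\subsubsection*{Embedding problems}
Normal forms in an algebra solve the word problem of all its finitely generated
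subalgebras, while the finiteness conditions above do not pass to subalgebras. So
Squier's method does not show that an algebra is out of reach of convergent
rewriting, since it may still embed in a better one. For finite presentations,
the subobjects are known. Higman proved that the finitely generated subgroups of
finitely presented groups are the recursively presented ones~\cite{Higman61}, and
Belyaev proved the analogue for algebras over a finitely generated
field~\cite{Belyaev78}. Two questions follow.
\begin{enumerate}
\item Which algebras embed in an algebra of type $\FDT_\infty$, or of type
bi-$\FP_\infty$?
\item Does every finitely presented algebra with decidable word problem embed in
an algebra with a finite convergent presentation?
\end{enumerate}
The first one is the linear form of the higher Higman embedding problem of group
theory. To our knowledge, the answer was not known for algebras even with $\FDT_3$
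in place of $\FDT_\infty$. The second one is the linear form of a problem on
monoids that goes back to the work of Bauer~\cite{Bauer85}; see also the
survey~\cite{OttoKobayashi97}.

\subsection*{Higman embeddings in all dimensions}

\subsubsection*{The embedding theorem}
Our main result says that the higher finiteness conditions put no further
restriction on subalgebras.

\begin{quote}
\textbf{Theorem~\ref{T:Main}.}
\emph{Let $A$ be a nonzero algebra of countable dimension over a finitely
generated field. Then $A$ embeds in a finitely generated algebra $T$ of type
bi-$\FP_\infty$. If $A$ is recursively presented, then $T$ can be chosen of type
$\FDT_\infty$, with a single $n$-cell for every $n\geq2$, and such that every
recursively presented algebra has a nonunital embedding in~$T$.}
\end{quote}

\begin{quote}
\textbf{Corollary~\ref{C:AnyField}.}
\emph{Over any field, every finitely presented algebra embeds in an algebra of
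type $\FDT_\infty$.}
\end{quote}

\subsubsection*{The method}
The algebra $T$ is the mapping torus of an endomorphism $\phi$ of a universal
algebra~$U$. We first forget the addition of~$U$, and consider the cycles of the
bar construction of its multiplicative monoid that involve a given finite set of
cells. Theorem~\ref{T:Tame} shows that, after applying a power of~$\phi$, all of
them can be filled using finitely many cells. The reason is that $U$ contains
operators that test whether several elements are equal, and that such a test does
not change when one of its arguments is repeated. In homology, this gives a
relation $\eta=2\eta$. These operators are not linear in the elements of~$U$. The
addition is restored afterwards by means of the Breen--Deligne resolution, which
shows that forgetting it only creates finitely many copies of the diagonal
bimodule in each degree.

\subsubsection*{Earlier work}
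For groups, Leary proved that every countable group embeds in a group of
type~$\FP_2$~\cite{Leary18}. A group of type $F_\infty$ containing all finitely
presented groups was announced in 2026~\cite{OpenAI26}. We cite this announcement
from memory and use no result from it, but the idea of taking an ascending HNN
extension of a universal object should be credited to it. The relation
$\eta=2\eta$ is adapted from the proof that the space of nonempty finite subsets of
a connected space is weakly contractible~\cite[3.4.1]{BD04}, and is close in spirit
to the acyclicity of mitotic groups~\cite{BDH80}. Our finiteness criteria are
variants of those of Bieri--Eckmann~\cite{BE74} and Brown~\cite{Brown87}. The
comparison of a ring with its multiplicative structure is classical in Mac~Lane
homology~\cite{JP91}.

\subsection*{An obstruction to convergence}

By Corollary~\ref{C:AnyField}, the condition $\FDT_\infty$ cannot give a negative
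answer to the second question. We obtain one from arithmetic: rewriting with
finitely many rules only produces finitely many denominators.

\begin{quote}
\textbf{Theorem~\ref{T:Obstruction}.}
\emph{Let $\lambda$ be a nonzero scalar that is not a root of unity, and put
\[
A(c)=\big\langle\, h,u,p,v \;\big|\; hu=\lambda uh,\;\; hp=\lambda up,\;\;
vh=vu+c,\;\; vp=c \,\big\rangle .
\]
This presentation, with no higher cell, is a polygraphic resolution of a nonzero
algebra, whose word problem is decidable when the field is computable. The algebra
$A(1)$ embeds in no algebra with a finite convergent presentation. The algebra
$A(0)$ is Koszul and has no finite convergent presentation, on any generating set.}
\end{quote}

Such a $\lambda$ exists unless the field is algebraic over a finite field.
Quadratic algebras whose Hilbert series jump at infinitely many values of a
parameter are classical, see~\cite{FGL86}, and $A(0)$ is a variant of those
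examples. We do not settle the second question over algebraic extensions of finite
fields, nor for monoids.

\subsection*{Organisation of the article and conventions}

Section~\ref{S:Finiteness} gives two finiteness criteria, and reduces
$\FDT_\infty$ to bi-$\FP_\infty$. Section~\ref{S:Monoids} contains the argument on
monoids, and Section~\ref{S:Addition} compares an algebra with its multiplicative
monoid. They are combined in Section~\ref{S:Tori}, and the embedding theorem is
proved in Section~\ref{S:Embedding}. Section~\ref{S:Obstruction} gives the
obstruction to convergence.

Algebras are associative and unital, over a field~$\K$. A field is \emph{finitely
generated} if it is so over its prime field. Morphisms and embeddings preserve
units, unless they are called \emph{nonunital}, which means that they are only
required to be linear and multiplicative. We write $\K[X]$ for the vector space
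with basis a set~$X$, and $A^e[X]$ for the free $A$-bimodule on~$X$. Complexes are
concentrated in nonnegative degrees. For polygraphs and linear rewriting, we use
the terminology of~\cite{GHM}.

\section{Finiteness conditions for associative algebras}
\label{S:Finiteness}

This section gives two criteria for a module to be of type $\FP_\infty$. It then
shows that, for finitely presented algebras, the homological and the polygraphic
finiteness conditions agree.

\subsection{Two finiteness criteria}

\subsubsection{Modules of type $\FP_n$}
\label{SSS:FP}
A module is of type $\FP_n$ if it has a free resolution that is finitely generated
in degrees at most~$n$. If this holds for every~$n$, it has a resolution by
finitely generated free modules, and is of type $\FP_\infty$. An algebra is
bi-$\FP_n$ if it is of type $\FP_n$ as a bimodule over itself. For an exact sequence
$0\to N'\to N\to N''\to0$, the following facts are standard~\cite[\S1]{Bieri81}.
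\begin{enumerate}
\item If $N'$ and $N''$ are $\FP_n$, then so is $N$.
\item If $N'$ is $\FP_n$ and $N$ is $\FP_{n+1}$, then $N''$ is $\FP_{n+1}$.
\item If $N$ is $\FP_n$ and $N''$ is $\FP_{n+1}$, then $N'$ is $\FP_n$.
\end{enumerate}
All this also holds for functors from a small category to vector spaces, the free
objects being the direct sums of linearised representable functors.

\begin{lemma}
\label{L:First}
Let $P$ be a complex of modules, or of functors, of type $\FP_\infty$. If each
$H_q(P)$ is a finite direct sum of copies of $N=H_0(P)$, then $N$ is of type
$\FP_\infty$.
\end{lemma}

\begin{proof}
Let $B_q\subseteq Z_q\subseteq P_q$ be the boundaries and the cycles. We prove by
induction on $n$ that $N$ and all the $B_q$ are $\FP_n$. This is clear for $n=0$.
If it holds for~$n$, then each $Z_q$ is $\FP_n$ by~(i). So $B_q=P_{q+1}/Z_{q+1}$
and $N=P_0/B_0$ are $\FP_{n+1}$ by~(ii).
\end{proof}

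\subsubsection{The defect}
For a ring $R$, a set $I$ and a left $R$-module $N$, put
\[
D^I(N)=\coker\big(R^I\otimes_R N\longrightarrow N^I\big).
\]
The functor $D^I$ is right exact, and vanishes on finitely generated modules.
Conversely, if $D^I(N)=0$ for $I=N$, then $N$ is finitely generated, as one sees
by lifting the family $(x)_{x\in N}$.

\begin{lemma}
\label{L:Second}
Let $P$ be a complex of free $R$-modules, and $N$ be a module such that
$H_q(P)\simeq N^{h_q}$, with each $h_q$ finite and $h_0\geq1$. If $D^I(P)$ is
acyclic for every set~$I$, then $N$ is of type $\FP_\infty$.
\end{lemma}

\begin{proof}
Let $D^I_p$ be the left derived functors of $D^I$, and consider the hyperhomology
spectral sequence
\[
E^2_{p,q}=D^I_p(N)^{h_q}\;\Longrightarrow\; H_{p+q}(D^I(P))=0 .
\]
If $p$ were minimal with $D^I_p(N)\neq0$, then $E^2_{p,0}$ would be nonzero and
would survive. So $D^I_p(N)=0$ for all $p$ and~$I$. In particular, $N$ is a
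quotient of a finitely generated free module. The kernel $N'$ satisfies
$D^I_p(N')\simeq D^I_{p+1}(N)=0$ for all $p$ and~$I$, and we iterate.
\end{proof}

\subsection{Polygraphic resolutions from bimodule resolutions}

\subsubsection{Normalised complexes}
\label{SSS:Normalised}
For an $\infty$-algebra $\mathcal A$, put $N_0=\mathcal A_0$ and
$N_n=\ker(t:\mathcal A_n\to\mathcal A_{n-1})$, with the differential $\dr$ induced
by the source map, so that $\mathcal A_n=N_0\oplus\cdots\oplus N_n$. By
\cite[Theorem~1.3.3]{GHM}, an $\infty$-algebra is a globular $\mathcal A_0$-bimodule
that satisfies
\[
a\,s_0(b)+t_0(a)\,b-t_0(a)s_0(b)=s_0(a)\,b+a\,t_0(b)-s_0(a)t_0(b).
\]
Evaluating this relation on the summands, we see that $\infty$-algebras are
equivalent to complexes $N$ of bimodules over an algebra $N_0$ such that
\begin{equation}
\label{E:Peiffer}
\dr(a)\,b=a\,\dr(b)\qquad\text{for $a,b\in N_1$,}
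\end{equation}
and such that $\dr N_1$ acts by zero on both sides of $N_n$ for $n\geq2$. For
$n\geq1$, two $n$-cells $a$ and~$b$ are parallel if, and only if, $a-b$ is a cycle
of~$N_n$. The $(n+1)$-cells $f:a\to b$ correspond, through $f\mapsto f-1_b$, to the
elements of $N_{n+1}$ with boundary $a-b$.

Let $X$ be an $\infty$-polygraph, $F$ be the free algebra on~$X_0$, and $A=F/I$ be
the presented algebra. The universal property of the free $\infty$-algebra on $X$
gives its complex. We have $N_0=F$, the bimodule $N_1=N_1(X)$ is the quotient of
$F^e[X_1]$ by~\eqref{E:Peiffer}, and $N_n=A^e[X_n]$ for $n\geq2$. Put
\[
Z(X)=\ker\big(\dr:N_1(X)\to F\big),
\]
which is an $A$-bimodule by~\eqref{E:Peiffer}. Then $X$ is a polygraphic resolution
if, and only if, the sequence
\[
\cdots\longrightarrow A^e[X_3]\longrightarrow A^e[X_2]\longrightarrow Z(X)
\longrightarrow0
\]
is exact. Moreover, every free resolution of $Z(X)$ is obtained in this way: a
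basis element with boundary $z$ is realised by a cell with source $z$ and
target~$0$.

\medskip
The next result is the analogue of a theorem of Cremanns and Otto on
groups~\cite{CO96}.

\begin{proposition}
\label{P:FDT}
Let $X$ be a finite presentation of an algebra $A$ of type bi-$\FP_\infty$. Then
$X$ extends to a polygraphic resolution of finite type. If $A\simeq A^2$ as left
modules, this resolution can be chosen with a single $n$-cell for every $n\geq2$.
\end{proposition}

\begin{proof}
Put $Z=Z(X)$. By~\eqref{E:Peiffer}, we have $IZ=0$ and $IN_1=N_1I$, hence
$N_1/IN_1=A^e[X_1]$. The formula $r\otimes\dr b\mapsto rb$ defines a surjection
$I\otimes_FI\to IN_1$. Its composite with $\dr$ is the product
$I\otimes_FI\to I^2$, which is bijective because right ideals of $F$ are free. So
$\dr$ maps $IN_1$ bijectively onto~$I^2$, and $Z$ is the kernel of the surjection
$A^e[X_1]\to I/I^2$.

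Tensoring the resolution $F^e[X_0]\to F\otimes F$ of $F$ with $A$ on both sides
gives a complex with homology $A$ in degree~$0$, and $\Tor^F_1(A,A)=I/I^2$ in
degree~$1$. We obtain an exact sequence
\[
0\longrightarrow Z\longrightarrow A^e[X_1]\longrightarrow A^e[X_0]
\longrightarrow A\otimes A\longrightarrow A\longrightarrow0 .
\]
So $Z$ is of type $\FP_\infty$ by~\ref{SSS:FP}, and we conclude
by~\ref{SSS:Normalised}. If $A\simeq A^2$, then every finitely generated
$A$-bimodule is cyclic, so that $Z$ has a resolution by free bimodules of rank one.
\end{proof}

\section{Bounded factorisations in monoids}
\label{S:Monoids}

In this section, we filter the bar resolution of a monoid by subcomplexes of
finite type. Theorem~\ref{T:Tame} gives a condition under which the powers of an
endomorphism kill the homology of these subcomplexes. Homology has coefficients
in~$\K$.

\subsection{Complexes of bounded factorisations}

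\subsubsection{The bar construction}
For a monoid $M$, let $B(M)$ be the simplicial set whose $q$-simplices are the
tuples $(m_0,\dots,m_{q+1})$ of elements of~$M$. The face $d_i$ multiplies $m_i$ and
$m_{i+1}$, and the degeneracies insert the unit. Its unnormalised chain complex
$CB(M)$ is the bar resolution of $\K[M]$ by free bimodules.

A \emph{bound} is a finite subset $S$ of $M$ that contains~$1$. Let $B_S(M)$ be the
simplicial subset defined by
\[
m_im_{i+1}\cdots m_j\in S\qquad\text{for all $1\leq i\leq j\leq q$.}
\]
There is no condition on $m_0$ and $m_{q+1}$, so that $CB_S(M)$ is a complex of
finitely generated free $\K[M]$-bimodules. Note that $B_S(M)^r=B_{S^r}(M^r)$. The
product $m_0\cdots m_{q+1}$ decomposes $B_S(M)$ into a disjoint union of nonempty
\emph{fibres}, indexed by~$M$. We write $\Ht_q(B_S(M))$ for the direct sum of the
reduced homology groups of the fibres. This is the homology of $CB_S(M)$ augmented
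over~$\K[M]$.

\subsubsection{Induced maps}
A map $f:N\to M$ between monoids is \emph{multiplicative} if it preserves products,
but not necessarily units. For such a map, and $a,b\in M$, define
\[
[a,f,b]\,(n_0,\dots,n_{q+1})=\big(af(n_0),f(n_1),\dots,f(n_q),f(n_{q+1})b\big),
\]
and write $f$ for $[1,f,1]$. These maps commute with faces, so they induce chain
maps. The K\"unneth isomorphism is natural with respect to them, since the
Alexander--Whitney map only involves faces.

\begin{lemma}
\label{L:Prism}
Let $f,g:N\to M$ be multiplicative maps, and let $a,b,p\in M$, with $f(n)p=p\,g(n)$
for every~$n$. For every bound $S$ of~$N$, there is a bound $S'$ of $M$ such that
$[a,f,pb]$ and $[ap,g,b]$ are homotopic chain maps from $CB_S(N)$ to $CB_{S'}(M)$.
\end{lemma}

\begin{proof}
Let $S'$ contain $1$, $p$ and the sets $f(S)$, $g(S)$, $f(S)p$, $p\,g(S)$ and
$f(S)\,p\,g(S)$. For $0\leq i\leq q$, let $h_i(n_0,\dots,n_{q+1})$ be the simplex of
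$B_{S'}(M)$ obtained from
\[
\big(f(n_0),\dots,f(n_i),\,p,\,g(n_{i+1}),\dots,g(n_{q+1})\big)
\]
by multiplying the first entry by $a$ on the left, and the last one by $b$ on the
right. The hypothesis gives $d_0h_0=[ap,g,b]$, $d_{q+1}h_q=[a,f,pb]$, and
$d_ih_i=d_ih_{i-1}$ for $1\leq i\leq q$. We also have $d_jh_i=h_{i-1}d_j$ for $j<i$,
and $d_jh_i=h_id_{j-1}$ for $j>i+1$. So $\sum_i(-1)^ih_i$ is a chain homotopy.
\end{proof}

\subsection{Equality tests}

\subsubsection{Tested endomorphisms}
\label{SSS:Test}
Let $\phi:M\to M$ be multiplicative. In what follows, $r$ and $s$ range over
$\{1,2,3\}$, and $\pi$ over the surjections $\{1,\dots,r\}\to\{1,\dots,s\}$. For
$m\in M^s$, put $\pi^*m=(m_{\pi(1)},\dots,m_{\pi(r)})$. An \emph{equality test}
for~$\phi$ consists of multiplicative maps $\theta_r:M^r\to M$ and of elements
$a_r$, $b_r$ and $p_\pi$ of~$M$, such that
\begin{gather}
\phi(m)\,a_1=a_1\,\theta_1(m),\qquad a_1b_1=\phi(1),
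\label{E:TestOne}\\
\theta_r(\pi^*m)\,p_\pi=p_\pi\,\theta_s(m),\qquad a_rp_\pi=a_s,\qquad
p_\pi b_s=b_r ,
\label{E:TestTwo}
\end{gather}
for all $\pi$ and~$m$. The name comes from the model used in
Proposition~\ref{P:SelfEmbedding}. We say that $\phi$ is \emph{tested} if it has an
equality test and if $\phi(M)$ is contained in a finitely generated submonoid
of~$M$.

\begin{theorem}
\label{T:Tame}
Let $\phi:M\to M$ be tested. For every $q\geq0$ and every bound~$S$, there exist
$j\geq1$ and a bound $S'\supseteq\phi^j(S)$ such that $\phi^j$ induces the zero map
from $\Ht_q(B_S(M))$ to $\Ht_q(B_{S'}(M))$.
\end{theorem}

\begin{proof}
Proceed by induction on~$q$. For $q=0$, take $j=1$, and let $S'$ also contain
generators of a submonoid that contains $\phi(M)$. The edge $(x,g,y)$ joins
$(xg,y)$ to $(x,gy)$. So the image $(\phi(x),\phi(y))$ of a vertex is connected in
$B_{S'}(M)$ to $(1,\phi(xy))$, which only depends on the fibre of that vertex.

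Let $q\geq1$. The conclusion of the theorem persists when $j$ is increased and $S'$
is enlarged accordingly. So, by induction, we can choose $j$ and $S_1$ such that
$\phi^j:B_S(M)\to B_{S_1}(M)$ kills $\Ht_i$ for all $i<q$. Put
$\Phi_r=[a_r,\theta_r,b_r]$, and let $\Delta_\pi:B(M)^s\to B(M)^r$ be the diagonal
map induced by~$\pi^*$. By~\eqref{E:TestOne} and~\eqref{E:TestTwo}, we have
\[
\phi=[1,\phi,a_1b_1],\qquad
\Phi_r\Delta_\pi=[a_r,\theta_r\pi^*,p_\pi b_s],\qquad
\Phi_s=[a_rp_\pi,\theta_s,b_s].
\]
Finitely many applications of Lemma~\ref{L:Prism} give a bound $S_2$ and chain
homotopies
\begin{equation}
\label{E:Homotopies}
\phi\simeq\Phi_1\qquad\text{and}\qquad\Phi_r\Delta_\pi\simeq\Phi_s
\end{equation}
of maps from the relevant powers of $B_{S_1}(M)$ to $B_{S_2}(M)$. We prove that
$j+1$ and $S_2$ are suitable.

Let $Y$ be a fibre of $B_S(M)$, let $\xi\in H_q(Y)$, and let $o\in H_0(Y)$ be the
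class of a vertex, so that $H_*(Y)=\K o\oplus\Ht_*(Y)$. The two projections of the
diagonal $\Delta$ are the identity. Hence
\[
\Delta_*\xi-\xi\otimes o-o\otimes\xi\;\in\;
\bigoplus_{0\leq i\leq q}\Ht_i(Y)\otimes\Ht_{q-i}(Y).
\]
Each summand has a factor of degree less than~$q$. So the images $\zeta$ and $e$ of
$\xi$ and $o$ under $\phi^j$ satisfy
\begin{equation}
\label{E:Primitive}
\Delta_*\zeta=\zeta\otimes e+e\otimes\zeta
\qquad\text{and}\qquad \Delta_*e=e\otimes e .
\end{equation}
Let $\eta_1$, $\eta_2$ and $\eta_3$ be the images of $\zeta\otimes e\otimes e$,
$e\otimes\zeta\otimes e$ and $e\otimes e\otimes\zeta$ under~$\Phi_3$, and let $\eta$
be the image of $\zeta\otimes e$ under~$\Phi_2$. These are classes in
$H_q(B_{S_2}(M))$. For every surjection $\pi:\{1,2,3\}\to\{1,2\}$, the
relations~\eqref{E:Homotopies} and~\eqref{E:Primitive} give
\[
\eta=(\Phi_3\Delta_\pi)_*(\zeta\otimes e)=\sum_{\pi(i)=1}\eta_i .
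\]
Thus $\eta=\eta_1=\eta_2=\eta_3$ and $\eta=\eta_1+\eta_2$, so that all these classes
vanish. Finally, the surjection $\pi:\{1,2,3\}\to\{1\}$ gives
\[
\phi^{j+1}_*\xi=\phi_*\zeta=(\Phi_3\Delta_\pi)_*\zeta=\eta_1+\eta_2+\eta_3=0 .
\qedhere
\]
\end{proof}

\subsubsection{Lifts}
\label{SSS:Lifts}
A linear map $\psi$ between $\K[M]$-bimodules is \emph{$\phi^j$-semilinear} if
$\psi(xcy)=\phi^j(x)\psi(c)\phi^j(y)$ for all $x,y\in M$. A \emph{lift of $\phi^j$}
is a $\phi^j$-semilinear chain map from $CB(M)$ to itself that induces $\phi^j$
on~$\K[M]$. With $e=\phi^j(1)$, a lift takes its values in $e\,CB(M)\,e$, which is
a resolution of $e\,\K[M]\,e$. By the comparison theorem, a lift defined in degrees
at most $n$ extends to all degrees, and any two lifts are related by a semilinear
homotopy.

\begin{corollary}
\label{C:Lift}
Let $\phi:M\to M$ be tested. For every $n\geq0$, there exist $j\geq1$, a bound~$S$,
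and a lift of $\phi^j$ that takes its values in $CB_S(M)$ in degrees at most~$n$.
\end{corollary}

\begin{proof}
For $n=0$, take $\phi$ itself. Assume that $j$, $S$ and the lift $\psi$ are suitable
for~$n$, and let $j'$ and $S'$ be given by Theorem~\ref{T:Tame} for $n$ and~$S$. For
every basis element $c=(1,m_1,\dots,m_{n+1},1)$, the chain $\psi(dc)$ is a cycle of
the augmented complex $CB_S(M)$. So $\phi^{j'}\psi(dc)=dx_c$ for some chain $x_c$ of
$B_{S'}(M)$. Take $\phi^{j'}\psi$ in degrees at most~$n$, map each $c$ to $ex_ce$,
where $e=\phi^{j+j'}(1)$, and extend this to a lift of~$\phi^{j+j'}$.
\end{proof}

\section{The multiplicative monoid of an algebra}
\label{S:Addition}

In this section, $\K$ is a finitely generated field. We compute what becomes of the
bar resolution of an algebra when its inner tensor factors are treated as sets.

\subsection{A functorial resolution of vector spaces}

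\subsubsection{The Breen--Deligne resolution}
\label{SSS:BD}
We use the following theorem, proved in~\cite[Lecture~IV and its
appendix]{Scholze19}. There is a resolution of every abelian group~$V$, functorial
in~$V$, each of whose terms is a finite direct sum of functors
$V\mapsto\Zb[V^r]$.

Denote by $P_r$ the functor $V\mapsto\K[V^r]$ on vector spaces. It is the
linearisation of the functor represented by~$\K^r$. Results such as the following
one are known, see~\cite{DT23}; we include the short proof.

\begin{lemma}
\label{L:BD}
There is a resolution $Q(V)\to V$ of every vector space~$V$, functorial in~$V$,
such that each $Q_q$ is a finite direct sum of functors~$P_r$.
\end{lemma}

\begin{proof}
Since the $P_r$ commute with filtered colimits, it is sufficient to prove that the
identity functor on finite-dimensional spaces is of type $\FP_\infty$. Let $\K_0$
be the prime field, and put $J(V)=\K\otimes_{\K_0}V$, with $\K$ acting on the first
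factor. Tensoring the resolution of~\ref{SSS:BD} with~$\K$ gives a complex of finite
sums of functors~$P_r$, with homology $\Tor^\Zb_*(\K,V)$. This is $J(V)$ in
degree~$0$, it is also $J(V)$ in degree~$1$ if the characteristic is positive, and
it vanishes otherwise. So $J$ is of type $\FP_\infty$, by Lemma~\ref{L:First}.

The ring $R=\K\otimes_{\K_0}\K$ is noetherian, because $\K$ is finitely generated.
So $\K$ has a resolution by finitely generated free $R$-modules. Tensoring it with
$V$ over the second factor of $R$ gives a resolution of the identity functor by
finite sums of copies of~$J$. We apply Lemma~\ref{L:First} again.
\end{proof}

\subsection{The multiplicative bar complex}

\subsubsection{Doubling algebras}
An algebra $U$ is \emph{doubling} if it is nonzero and $U\simeq U^2$ as left
modules. It is then infinite-dimensional. Examples are the algebras that contain
the Leavitt algebra
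\[
L=\big\langle\,x_1,x_2,y_1,y_2\;\big|\;y_ix_j=\delta_{ij},\;\;
x_1y_1+x_2y_2=1\,\big\rangle ,
\]
which is nonzero because it acts on every infinite-dimensional vector space.

Let $M$ be the multiplicative monoid of an algebra~$U$. Using the canonical
surjection $\Lambda=\K[M]\to U$, define the complex of $U$-bimodules
\[
E(U)=U\otimes_\Lambda CB(M)\otimes_\Lambda U,
\qquad\text{so that}\qquad E_q(U)=U\otimes\K[M^q]\otimes U .
\]
By the second formula, it is functorial for nonunital morphisms.

\begin{proposition}
\label{P:Homology}
There exist finite-dimensional vector spaces $\mathcal H_q$, with
$\mathcal H_0\neq0$, and isomorphisms of $U$-bimodules
\[
H_q(E(U))\simeq\mathcal H_q\otimes U
\]
for all doubling algebras~$U$, that are natural for nonunital morphisms.
\end{proposition}

\begin{proof}
By Yoneda's lemma, a natural transformation $P_r\to P_s$ has the form
$[x]\mapsto\sum_ic_i[f_ix]$, for finitely many scalars $c_i$ and matrices $f_i$
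over~$\K$. Through the surjections $\K[V^r]\to V^r$, it induces the map given by
the matrix $\sum_ic_if_i$. So there is a complex $\overline Q$ of
finite-dimensional spaces, with a natural chain map $Q(V)\to\overline Q\otimes V$.
Put $\mathcal H_q=H_q(\overline Q)$.

The monoid $M$ acts on $Q(U)$ by functoriality, through left multiplications. So
$Q(U)$ is a resolution of the left $\Lambda$-module~$U$. Consider the chain maps
\[
E(U)\;\longleftarrow\;
\mathrm{Tot}\big(U\otimes_\Lambda CB(M)\otimes_\Lambda Q(U)\big)
\;\longrightarrow\;\overline Q\otimes U .
\]
The first one is induced by $Q(U)\to U$, and is a quasi-isomorphism. The second one
vanishes in positive bar degree, and is given on $U\otimes\K[U^r]$ by
$u\otimes[x]\mapsto ux$.

For $r\geq1$, we have $U^r\simeq U$ as left $U$-modules. So $\K[U^r]\simeq\Lambda$
as left $\Lambda$-modules, and $U\otimes_\Lambda\K[U^r]\to U^r$ is bijective. For
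$r=0$, the module $\K[U^0]$ is the summand of $\Lambda$ generated by the
idempotent~$[0]$, so it is projective and $U\otimes_\Lambda\K[U^0]=0$. Hence the
second map is also a quasi-isomorphism.

Both maps are left $U$-linear and natural for nonunital morphisms. They also
commute with the right multiplication by each element of~$U$, which acts on $Q(U)$
by functoriality. So the resulting isomorphism in homology is one of bimodules.
Finally, $H_0(E(U))=U\otimes_\Lambda U=U$ is nonzero.
\end{proof}

\section{Mapping tori of tested endomorphisms}
\label{S:Tori}

In this section, $\phi$ is an injective nonunital endomorphism of an algebra~$U$. We
recall the construction of its mapping torus, and prove in Theorem~\ref{T:Torus}
that an equality test makes it of type bi-$\FP_\infty$.

\subsection{The mapping torus}

\subsubsection{Construction}
Let $U_\infty$ be the colimit of $U\to U\to\cdots$ along~$\phi$. This algebra,
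possibly without unit, contains~$U$. The map $\phi$ extends to an automorphism
of~$U_\infty$, and $U_\infty$ is the increasing union of the $\phi^{-j}(U)$. Consider
the skew Laurent extension
\[
\Tt=\bigoplus_{j\in\Zb}U_\infty t^j=\bigoplus_{j\in\Zb}t^jU_\infty,
\qquad ta=\phi(a)t .
\]
Let $\epsilon$ be the unit of~$U$. The \emph{mapping torus of $\phi$} is the algebra
$T=\epsilon\Tt\epsilon$. It contains $U$ as a unital subalgebra, and the elements
$t_+=t\epsilon$ and $t_-=\epsilon t^{-1}$. This is a fractional skew monoid ring in
the sense of~\cite{AGGP04}.

\begin{lemma}
\label{L:Torus}
The algebra $T$ is obtained from $U$ by adjoining $t_+$ and $t_-$, subject to
\[
t_-t_+=1\qquad\text{and}\qquad t_+\,a\,t_-=\phi(a)\quad\text{for $a\in U$.}
\]
If $U$ is finitely presented, then so is~$T$.
\end{lemma}

\begin{proof}
The relations hold in~$T$. The algebra $T'$ that they define maps onto~$T$, which is
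spanned by the elements $\epsilon t^{-i}at^j\epsilon=t_-^iat_+^j$, for $a\in U$ and
$i,j\geq0$. In~$T'$, we have $t_+a=\phi(a)t_+$, $at_-=t_-\phi(a)$ and
$a=t_-\phi(a)t_+$. So every element of $T'$ can be written $\sum_jt_-^ia_jt_+^j$,
with a single value of~$i$, and we can assume $a_j=\phi^i(1)a_j\phi^j(1)$. Its image
in $T$ is then $\sum_jt^{-i}a_jt^j$, which vanishes only if all the $a_j$ do. Hence
$T'\simeq T$. Since $a\mapsto t_+at_-$ is multiplicative, it is sufficient to impose
the second relation for $a=1$ and for generators of~$U$.
\end{proof}

\subsection{The finiteness theorem}

\begin{theorem}
\label{T:Torus}
Assume that $\K$ is finitely generated, that $U$ is doubling, and that $\phi$ is
tested as a map on the multiplicative monoid $M$ of~$U$. Then $T$ is finitely
generated and of type bi-$\FP_\infty$.
\end{theorem}

\begin{proof}
The algebra $T$ is generated by $\phi(U)$, $t_+$ and~$t_-$, and $\phi(U)$ lies in a
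finitely generated submonoid of~$M$. So $T$ is finitely generated. With
$\Lambda=\K[M]$, consider the complex of free $T$-bimodules
\[
G=T\otimes_\Lambda CB(M)\otimes_\Lambda T,
\qquad G_q=T\otimes\K[M^q]\otimes T .
\]
Since $at_-=t_-\phi(a)$ and $t_+a=\phi(a)t_+$, every $\phi^j$-semilinear map $\psi$
of $CB(M)$ induces a map of $T$-bimodules
\[
\widehat\psi(g\otimes c\otimes g')=gt_-^j\otimes\psi(c)\otimes t_+^jg' .
\]
Put $\tau=\widehat\phi$, so that $\tau^j=\widehat{\phi^j}$, and let $P$ be the cone
of $1-\tau:G\to G$. We check that $P$ satisfies the hypotheses of
Lemma~\ref{L:Second}, over the enveloping algebra of~$T$, with $N=T$.

\smallskip
\emph{The defect of $P$.} Fix a set $I$ and $n\geq0$, and let $\psi$ be a lift of
$\phi^j$ given by Corollary~\ref{C:Lift}. By~\ref{SSS:Lifts}, the maps $\tau^j$ and
$\widehat\psi$ are homotopic. In degree~$n$, the map $\widehat\psi$ factors through
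a finitely generated bimodule, on which $D^I$ vanishes. So $\tau$ is nilpotent on
$H_n(D^I(G))$, and $1-\tau$ is bijective on it. As this holds for every~$n$, the
complex $D^I(P)$ is acyclic.

\smallskip
\emph{The homology of $P$.} The map $\tau$ induces an endomorphism of $P$ that is
homotopic to the identity. Passing to the colimit along~$\tau$, we see that $P$ has
the same homology as the cone of $1-\tau$ on the colimit $G_\infty$ of
$G\to G\to\cdots$. Map the $j$-th copy of $G$ by
\[
g\otimes[m]\otimes g'\longmapsto gt^j\otimes[\phi^{-j}(m)]\otimes t^{-j}g',
\qquad m\in M^q .
\]
These maps are injective and compatible with~$\tau$. The first and the last factors
of their images are $\epsilon\Tt\phi^{-j}(\epsilon)$ and
$\phi^{-j}(\epsilon)\Tt\epsilon$, which exhaust $\epsilon\Tt$ and $\Tt\epsilon$. So
they identify $G_\infty$ with $\epsilon\widetilde G\epsilon$, where
\[
\widetilde G_q=\Tt\otimes\K[U_\infty^q]\otimes\Tt,
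\qquad\text{that is,}\qquad
\widetilde G=\bigoplus_{i,j\in\Zb}t^iE_\infty t^j ,
\]
and $E_\infty$ is the colimit of $E(U)$ along~$\phi$. Under this identification, we
have $\tau(t^ixt^j)=t^{i-1}\phi(x)t^{j+1}$.

By Proposition~\ref{P:Homology}, $H_q(E_\infty)$ is the $U_\infty$-bimodule
$\mathcal H_q\otimes U_\infty$, and $\phi$ acts on it by $1\otimes\phi$. Hence
\[
\mu:H_q(\widetilde G)\longrightarrow\mathcal H_q\otimes\Tt,
\qquad t^i(h\otimes a)t^j\longmapsto h\otimes t^iat^j ,
\]
is a map of bimodules, with $\mu\tau=\mu$. For each fixed~$j$, it is bijective on
the sum over~$i$ of the corresponding summands, and $\tau$ increases $j$ by one. So
$1-\tau$ is injective on $H_q(\widetilde G)$, and $\mu$ identifies its cokernel with
$\mathcal H_q\otimes\Tt$. Multiplying by $\epsilon$ on both sides, we obtain
isomorphisms of $T$-bimodules
\[
H_q(P)\simeq\mathcal H_q\otimes T .
\]
Each $\mathcal H_q$ is finite-dimensional and $\mathcal H_0\neq0$, so
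Lemma~\ref{L:Second} applies.
\end{proof}

\section{The embedding theorem}
\label{S:Embedding}

In this section, we show that every algebra of countable dimension is contained in
one that has a tested endomorphism, and we deduce the main theorem. The field $\K$
is finitely generated, and thus computable, except in Corollary~\ref{C:AnyField}.

\subsection{Universal algebras}

\subsubsection{Recursive presentations}
Fix a subset $O$ of~$\Nb$. Let $\Cr_O$ be the class of algebras that have a
presentation with generators $x_0,x_1,\dots$, and a set of relations that is
recursively enumerable with oracle~$O$. Every algebra of countable dimension belongs
to some~$\Cr_O$. The members of $\Cr_\emptyset$ are the \emph{recursively presented}
algebras. An algebra of $\Cr_O$ is \emph{universal} if every algebra of $\Cr_O$ has
a nonunital embedding in it.

We use Belyaev's theorem~\cite{Belyaev78}: over a finitely generated field, every
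finitely generated, recursively presented algebra has a nonunital embedding in a
finitely presented algebra. The next three lemmas are standard reductions.

\begin{lemma}
\label{L:Three}
Let $W$ be an algebra of $\Cr_O$, with generators~$x_i$ as above. Then $W$ embeds in
an algebra of $\Cr_O$ generated by three elements $y$, $z$ and~$w$, in such a way
that $x_i=zy^iw$.
\end{lemma}

\begin{proof}
Define the larger algebra by substituting $zy^iw$ for $x_i$ in the relations of~$W$.
To prove injectivity, we can assume $W\neq0$. Write the faithful module
$V=W^{(\Nb)}$ as a direct sum of subspaces~$V_i$, for $i\geq0$, with linear
bijections $f_i:V\to V_i$. The operators defined by $w=f_0$, $yf_i=f_{i+1}$ and
$zf_i=x_i$ extend the action of $W$ to the larger algebra.
\end{proof}

\begin{lemma}
\label{L:Unital}
Every nonzero recursively presented algebra $W$ embeds in a finitely presented one.
\end{lemma}

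\begin{proof}
By Lemma~\ref{L:Three} and Belyaev's theorem, $W$ has a nonunital embedding in a
finitely presented algebra~$B$. Let $e$ be the image of~$1$, and let $B'$ be
obtained from $B$ by adjoining $p$ and~$q$, with $pq=1$ and $qp=e$. The spaces
$V=B^{(\Nb)}$ and $eV$ have the same dimension, so the action of $B$ on $V$ extends
to~$B'$. Thus $B$ embeds in~$B'$, and $a\mapsto paq$ is a unital embedding of~$W$.
\end{proof}

\begin{lemma}
\label{L:Universal}
Every nonzero algebra $A$ of $\Cr_O$ embeds in a universal doubling algebra $U$
of~$\Cr_O$. If $O=\emptyset$, then $U$ can be chosen finitely presented.
\end{lemma}

\begin{proof}
Enumerating the programs with oracle $O$ gives a uniform list of presentations of
all the algebras $A_i$ of~$\Cr_O$. The algebra $U_0$ obtained by adjoining a unit to
$\bigoplus_iA_i$ belongs to~$\Cr_O$. Indeed, it is presented by orthogonal
idempotents~$e_i$, by generators $x_{ij}=e_ix_{ij}e_i$, and by the relations of each
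$A_i$ multiplied by~$e_i$. Take $U=U_0\otimes L\otimes A$. If $O=\emptyset$, enlarge
$U$ by Lemma~\ref{L:Unital}. It remains universal, and still contains $L$ and~$A$.
\end{proof}

\begin{proposition}
\label{P:SelfEmbedding}
Every universal doubling algebra $U$ of $\Cr_O$ has an injective nonunital
endomorphism that is tested.
\end{proposition}

\begin{proof}
Let $M$ be the multiplicative monoid of~$U$. With $r$ and $\pi$ as
in~\ref{SSS:Test}, let $W$ be the algebra with generators $\iota(u)$ for $u\in U$,
$\theta_r(m)$ for $m\in M^r$, and $a_r$, $b_r$ and~$p_\pi$, subject to the following
relations: $\iota$ is a morphism of algebras, each $\theta_r$ is multiplicative, and
\eqref{E:TestOne} and~\eqref{E:TestTwo} hold with $\iota$ in place of~$\phi$. This
algebra belongs to~$\Cr_O$. Indeed, we can index its generators by polynomials in
the generators of~$U$, and identify two of them whenever their indices are found to
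be equal in~$U$.

We prove that $\iota$ is injective. Let $\iota(u)$ act on $U$ by left
multiplication, and $\theta_r(m)$ act on $\K[M^r]$ by $[x]\mapsto[mx]$. Define
linear maps $p_\pi:\K[M^s]\to\K[M^r]$ and $a_r:\K[M^r]\to U$ by
\[
p_\pi[x]=[\pi^*x]
\qquad\text{and}\qquad
a_r[x_1,\dots,x_r]=
\begin{cases}
x_1&\text{if $x_1=\cdots=x_r$,}\\
0&\text{otherwise.}
\end{cases}
\]
Let $b_1$ be a linear section of the surjection~$a_1$, and let $b_r$ be its composite
with $[x]\mapsto[x,\dots,x]$. Then~\eqref{E:TestOne} holds, because $a_1$ is
$M$-equivariant. So does~\eqref{E:TestTwo}, because the entries of $\pi^*x$ are all
equal if, and only if, those of $x$ are. The four spaces $U$, $\K[M]$, $\K[M^2]$ and
$\K[M^3]$ have countably infinite dimension. Identifying each of them with one fixed
space, we obtain a $W$-module on which $U$ acts faithfully.

By Lemma~\ref{L:Three}, $W$ embeds in an algebra $W'$ of~$\Cr_O$, in such a way that
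every $\iota(u)$ is a product of $y$, $z$ and~$w$. By universality, $W'$ has a
nonunital embedding in~$U$. Let $\phi$ be the composite
\[
U\longrightarrow W\longrightarrow W'\longrightarrow U .
\]
The images of $\theta_r$, $a_r$, $b_r$ and $p_\pi$ form an equality test for~$\phi$,
and $\phi(M)$ lies in the submonoid generated by the images of $y$, $z$ and~$w$.
\end{proof}

\subsection{Subalgebras of algebras of finite derivation type}

\begin{theorem}
\label{T:Main}
Let $A$ be a nonzero algebra of countable dimension over a finitely generated
field. Then $A$ embeds in a finitely generated algebra $T$ of type bi-$\FP_\infty$.
If $A$ is recursively presented, then $T$ can be chosen of type $\FDT_\infty$, with
a single $n$-cell for every $n\geq2$, and such that every recursively presented
algebra has a nonunital embedding in~$T$.
\end{theorem}

\begin{proof}
Choose $O$ such that $A$ belongs to~$\Cr_O$. Let $U$ be given by
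Lemma~\ref{L:Universal}, and $\phi$ by Proposition~\ref{P:SelfEmbedding}. The mapping
torus $T$ of $\phi$ contains~$U$, hence~$A$. It is finitely generated and of type
bi-$\FP_\infty$, by Theorem~\ref{T:Torus}.

If $A$ is recursively presented, take $O=\emptyset$ and $U$ finitely presented. Then
$T$ is finitely presented, by Lemma~\ref{L:Torus}. It is universal and doubling,
because it contains~$U$. We conclude by Proposition~\ref{P:FDT}.
\end{proof}

\begin{corollary}
\label{C:AnyField}
Over any field, every finitely presented algebra embeds in an algebra of type
$\FDT_\infty$.
\end{corollary}

\begin{proof}
A nonzero finitely presented algebra has the form $\K\otimes_kA$, for a finitely
generated subfield $k$ and a finitely presented $k$-algebra~$A$. If $T$ is given by
Theorem~\ref{T:Main} for~$A$, then $\K\otimes_kT$ is finitely presented and of type
bi-$\FP_\infty$. So Proposition~\ref{P:FDT} applies to it.
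\end{proof}

\begin{corollary}
A finitely generated algebra over a finitely generated field embeds in an algebra
of type $\FDT_\infty$ if, and only if, it is recursively presented.
\end{corollary}

\begin{proof}
The condition is sufficient by Theorem~\ref{T:Main}. It is necessary, because the
relations among finitely many elements of a finitely presented algebra are
recursively enumerable.
\end{proof}

\section{An obstruction to convergence}
\label{S:Obstruction}

In this final section, we show that Corollary~\ref{C:AnyField} fails for finite
convergent presentations, even if the word problem is decidable and the polygraphic
resolution is finite.

\subsection{Free forms of convergent algebras}

\begin{lemma}
\label{L:Form}
Let $B$ be a nonzero algebra with a finite convergent presentation, and let $R$ be a
subring of $\K$ that contains the coefficients of its rules. Then the $R$-span $B_R$
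of the reduced monomials is a subring of~$B$, and a free $R$-module.
\end{lemma}

\begin{proof}
The reduced monomials form a basis of~$B$, by~\cite[Theorem~3.4.2]{GHM}. The source
of each rule is a monomial, so that rewriting a product of two reduced monomials
only produces coefficients in~$R$.
\end{proof}

\subsection{A quadratic algebra and its deformation}

\subsubsection{The presentations}
Fix $\lambda\in\K$, nonzero and not a root of unity. For $c\in\K$, let $A(c)$ be the
algebra presented by the $1$-polygraph $X$ with generators $h$, $u$, $p$, $v$ and
rules
\[
\alpha:hu\to\lambda uh,\qquad
\beta:hp\to\lambda up,\qquad
\gamma_0:vh\to vu+c,\qquad
\delta_0:vp\to c .
\]
Let $Y$ be obtained from $X$ by adding, for every $n\geq1$, the rules
\[
\gamma_n:vu^nh\to\lambda^{-n}\big(vu^{n+1}+cu^n\big)
\qquad\text{and}\qquad
\delta_n:vu^np\to\frac{c}{\lambda^n-1}\,u^{n-1}p .
\]
Reducing $vhu^{n-1}p$ in two ways shows that the relations of $X$ imply
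\begin{equation}
\label{E:Key}
(\lambda^n-1)\,vu^np=c\,u^{n-1}p\qquad\text{for every $n\geq1$,}
\end{equation}
over any commutative ring of coefficients that contains $\lambda$ and~$c$.

\begin{theorem}
\label{T:Obstruction}
With the above notation, the following hold.
\begin{enumerate}
\item The algebra $A(c)$ is nonzero, and $X$, with no higher cell, is a polygraphic
resolution of it. Its word problem is decidable if $\K$ is computable.
\item Every nonunital morphism from $A(1)$ to an algebra with a finite convergent
presentation is zero.
\item The algebra $A(0)$ is Koszul, and has no finite convergent presentation.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(i)} The polygraph $Y$ terminates, by a deglex order with $h>u$. Its
critical branchings have sources $vu^nhu$ and $vu^nhp$, for $n\geq0$. Both branches
of the first one reduce to $\lambda^{-n}(vu^{n+2}+cu^{n+1})$, and both branches of
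the second one reduce to $c\lambda(\lambda^{n+1}-1)^{-1}u^np$. So $Y$ is convergent,
by~\cite[Sections~4.1 and~4.2]{GHM}. By Squier's
theorem~\cite[Theorem~4.3.2]{GHM} and~\ref{SSS:Normalised}, the bimodule $Z(Y)$ is
generated by the corresponding cycles
\[
\gamma_nu-vu^n\alpha-\lambda\gamma_{n+1}
\qquad\text{and}\qquad
\gamma_np-vu^n\beta-(\lambda-\lambda^{-n})\,\delta_{n+1} .
\]
The coefficients of $\gamma_{n+1}$ and $\delta_{n+1}$ are nonzero. Setting these
cycles equal to zero thus expresses every rule of~$Y$, by induction on~$n$, as an
element of $N_1(X)$ with the same boundary. Hence $Y$ presents~$A(c)$, and we obtain
a retraction of the canonical map $N_1(X)\to N_1(Y)$ that vanishes on~$Z(Y)$. So
$Z(X)=0$, and $X$ is a polygraphic resolution. Moreover, $1$ is reduced for~$Y$, so
that $A(c)\neq0$, and the rules of $Y$ compute normal forms.

\smallskip
\textbf{(ii)} Let $f:A(1)\to B$ be such a morphism, with $B\neq0$. Choose a finitely
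generated subring $R$ of~$\K$, as in Lemma~\ref{L:Form}, such that $R$ contains
$\lambda^{\pm1}$, and $B_R$ contains the images of $1$, $h$, $u$, $p$ and~$v$. Let
$\mm$ be a maximal ideal of~$R$. The field $R/\mm$ is finite, so that
$\lambda^n-1\in\mm$ for some $n\geq1$. By~\eqref{E:Key}, $f(u^{n-1}p)$ belongs to the
ideal $\mm B_R$. Applying~\eqref{E:Key} for $n-1,\dots,1$ in turn gives
$f(p)\in\mm B_R$, and then
\[
f(1)=f(v)f(p)\in\mm B_R .
\]
Since $R$ is a finitely generated domain, the intersection of its maximal ideals is
zero. As $B_R$ is free over~$R$, we get $f(1)=0$, hence $f=0$.

\smallskip
\textbf{(iii)} Koszulness follows from~(i) and~\cite[Proposition~7.2.4]{GHM}. Assume
that $B=A(0)$ has a finite convergent presentation~$X'$. For $R$ as in
Lemma~\ref{L:Form}, the $R$-algebra presented by $X'$ is spanned by the reduced
monomials, so it is~$B_R$. Both $X$ and $X'$ are finite, so the isomorphism between
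the algebras that they present is defined over a finitely generated subring $R$ that
contains~$\lambda^{\pm1}$. Then $X$ presents $B_R$ over~$R$. By~\eqref{E:Key}, we
have $vu^np=0$ in~$B$, hence in~$B_R$, for every $n\geq1$.

Choose a maximal ideal $\mm$ of~$R$, and $n\geq1$ with $\lambda^n-1\in\mm$. On the
vector space over $R/\mm$ with basis $e_{-1},\dots,e_{n+1}$, put
\[
pe_{-1}=e_0,\qquad ve_n=e_{n+1},\qquad
ue_i=e_{i+1}\quad\text{and}\quad he_i=\lambda^{i+1}e_{i+1}
\quad\text{for $0\leq i<n$,}
\]
all the other values being zero. The relations of $X$ hold, the relation $vh=vu$
being the equality $\lambda^n=1$. But $vu^np$ maps $e_{-1}$ to~$e_{n+1}$, which is a
contradiction.
\end{proof}

\end{document}
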